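\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\normalfont, label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\ER}{\mathrm{E}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mloc}{\mathcal{M}_{\mathrm{loc}}}
\newcommand{\rred}{\rtimes_{\mathrm{red}}}
\newcommand{\ress}{\rtimes_{\mathrm{ess}}}
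\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tp}{tp}

\title[A dichotomy without plain paradoxes]{A dichotomy for inverse-semigroup crossed products without plain paradoxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simple exact reduced crossed product of a C*-algebra of finite nuclear dimension by an inverse semigroup is stably finite if there is an invariant trace, and purely infinite otherwise. The action is arbitrary unless the coefficient algebra is of type I, in which case we assume that it is aperiodic. For these crossed products, this removes the plain paradoxes hypothesis, and the unit, from the dichotomy of Armstrong--Clark--an Huef--Mart\'inez--Tolich. We obtain the same dichotomy for pure exact coefficient algebras, without assuming that the crossed product is exact.
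\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Tarski's alternative says that a set on which a group acts either carries an invariant mean or can be cut up and reassembled into two copies of itself. The proof has two steps. A separation argument shows that, if there is no mean, then $n+1$ copies of the set fit into $n$ copies for some $n$. A matching theorem then brings $n$ down to $1$. The first step works equally well for actions on C*-algebras. The second does not, because matchings cannot always be chosen continuously.

For this reason the stably finite / purely infinite dichotomies in \cite{Rai, BL, RS, KMP} take the second step as a hypothesis on a type semigroup. Armstrong, Clark, an Huef, Mart\'inez, and Tolich extended these dichotomies to an action $\alpha\colon S \curvearrowright A$ of an inverse semigroup on a unital exact C*-algebra. Their main theorem \cite[Theorem~6.2]{ACHMT} states that if $A \rred S$ is simple, and if the dynamical Cuntz semigroup $\Cu(A)_\alpha$ has \emph{plain paradoxes} (that is, $(n+1)x \le nx$ implies $2x \le x$), then $A \rred S$ is stably finite or purely infinite. They note that this hypothesis is difficult to verify. It can fail for minimal actions on totally disconnected spaces \cite[Corollary~4.27]{Ara}.

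We show that the hypothesis can be replaced by regularity of the coefficient algebra. Our C*-algebras need not be unital or separable, and all traces are lower-semicontinuous.

\begin{thmx} \label{thm: A}
Consider an action $\alpha\colon S \curvearrowright A$ of a unital inverse semigroup on an exact C*-algebra such that $A \rred S$ is simple. If $A$ is of type I, suppose that $\alpha$ is aperiodic. Suppose that at least one of the following holds:
\begin{enumerate}
\item $A$ has finite nuclear dimension and the crossed product is exact;
\item $A$ is pure (for example, $\mathcal{Z}$-stable); or
\item $\Cu(A)_\alpha$ has plain paradoxes.
\end{enumerate}
Then $A \rred S$ is stably finite if $A$ has a nonzero densely finite invariant trace, and is purely infinite otherwise.
\end{thmx}

Case~(a) is the main result. Its exactness hypothesis is automatic when $S$ is an exact group. Case~(c) is a nonunital form of the theorem in \cite{ACHMT}, and its proof uses their results. The purely infinite half of Theorem~\ref{thm: A} follows from two theorems that do not require simplicity.

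\begin{thmx} \label{thm: B}
Consider a minimal action $\alpha\colon S \curvearrowright A$ of a unital inverse semigroup on an exact C*-algebra with no nonzero densely finite invariant trace. Suppose that one of the conditions \textup{(a)--(c)} holds, where \textup{(a)} now refers to $A \ress S$. Then any two nonzero positive elements of $A$ are Cuntz equivalent in $A \ress S$, and they are properly infinite there.
\end{thmx}

\begin{thmx} \label{thm: C}
Let $B$ be any crossed product of an antiliminal C*-algebra $A$ by a unital inverse semigroup. If $A$ detects ideals in $B$, then every nonzero positive element of $B$ Cuntz-dominates a nonzero positive element of $A$.
\end{thmx}

The role of aperiodicity needs a comment. The proof of \cite[Theorem~6.1]{ACHMT} passes from infiniteness of the elements of $A$ to pure infiniteness of the crossed product by a criterion of Kwa\'sniewski and Meyer \cite{KM}. They prove that criterion for aperiodic actions, and simplicity does not imply aperiodicity (consider $C^*_{\mathrm{red}}(\mathbb{F}_2)$). Theorem~\ref{thm: C} supplies this step whenever $A$ is not of type I. We have not been able to supply it for non-aperiodic actions on type I algebras, even in case~(c); see Remark~\ref{rem: limits}.

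The closest results that avoid a comparison hypothesis concern amenable actions. Elek and Tim\'ar \cite{ET}, building on Glasner and Liu \cite{GL}, prove that minimal principal amenable Hausdorff Cantor groupoids are almost finite or purely infinite. Gardella \cite{Gar}, extending \cite{GGKNV}, proves that outer amenable actions of nonamenable groups on simple separable unital nuclear $\mathcal{Z}$-stable algebras have purely infinite crossed products. Both proofs first establish regularity of the action. Under the hypotheses of case~(a) the action need not be regular: Boldrini and Prasad \cite{BP} construct minimal topologically free Cantor actions of the exact group $\mathbb{F}_\infty$ without dynamical comparison.

Our strategy is as follows. The absence of traces gives a fractional paradoxical decomposition. Where the representations of a hereditary subalgebra of $A$ have large dimension, we round the fractions inside finite-dimensional approximations, in the spirit of \cite{Rob, RT}. What remains is built from compact sets of characters. Over such a set we turn the decomposition into a fractional matching in a bipartite graph, and we cancel its short cycles. Exactness then shows that the associated operator is bounded below, as it would be on a tree. Cycle cancellation is classical in matching theory (see \cite{BKS} for the measurable setting). The estimate on a tree is modelled on those for circular elements in \cite{Haa, HT}, and the interplay between exactness and large girth appears in \cite{Wil}.

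Section~\ref{sec: prelim} contains background. Sections~\ref{sec: paradoxes} and~\ref{sec: finite} treat the absence and the presence of invariant traces. Sections~\ref{sec: characters} and~\ref{sec: division} contain the two rounding arguments. We prove Theorem~\ref{thm: C} in Section~\ref{sec: antiliminal}, and Theorems~\ref{thm: A} and~\ref{thm: B} in Section~\ref{sec: infinite}. Section~\ref{sec: applications} gives applications.

\section{Preliminaries} \label{sec: prelim}

\subsection{Crossed products}

We use the conventions of \cite[Section~2]{ACHMT}. Throughout, $S$ is a unital inverse semigroup that acts on a nonzero C*-algebra $A$ by isomorphisms $\alpha_s\colon A_{s^*s} \to A_{ss^*}$ between ideals. A \emph{crossed product} is any quotient $B$ of $A \rtimes_{\max} S$ in which $A$ embeds via $a \mapsto a\delta_1$. We write
\[
B_s \coloneqq \{a\delta_s : a \in A_{ss^*}\} \subseteq B \quad \text{ and } \quad \NN \coloneqq \bigcup_{s \in S} B_s.
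\]
The subspaces $B_s$ are closed, have dense span, and satisfy $B_sB_t \subseteq B_{st}$ and $B_s^* = B_{s^*}$. For $n \in B_s$, we have $n^*n \in A_{s^*s}$, $nn^* = \alpha_s(n^*n)$, and $n^*An \subseteq A$. The algebra $A$ contains an approximate identity for $B$, and we view $A''$ as a subalgebra of the enveloping von Neumann algebra $B''$.

Let $I_s$ be the closed span of the ideals $A_e$ for idempotents $e \le s$. For $a \in I_s = I_{s^*}$, we have $\alpha_s(a) = a$ and $a\delta_s = a$. The reduced and essential crossed products carry faithful completely positive contractive $A$-bimodule maps
\[
\ER\colon A \rred S \to A'', \ \ \ER(a\delta_s) = a1_s, \qquad \EL\colon A \ress S \to \Mloc(A), \ \ \EL(a\delta_s) = ai_s,
\]
where $1_s$ and $i_s$ are the central projections determined by $I_s$. If $z \in \Mloc(A)$ and $zI_s = 0$, then $zi_s = 0$, because $zi_s$ annihilates the essential ideal $I_s \oplus I_s^\perp$ (see \cite[Section~2.3]{AM}).

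\begin{defn}
A \emph{fibred representation} of a crossed product $B$ is a faithful, possibly degenerate, representation on a Hilbert space $H = \bigoplus_{\gamma \in \Gamma} H_\gamma$ with the following properties. The projections $P_\gamma$ onto the summands commute with $A$, and for each $s \in S$ there are a permutation $\sigma_s$ of $\Gamma$ and a projection $Q_s$ commuting with $A$ such that
\[
B_s H_\gamma \subseteq H_{\sigma_s(\gamma)} \quad \text{ and } \quad \sum_{\gamma} P_\gamma \, a\delta_s \, P_\gamma = aQ_s \quad (a \in A_{ss^*}).
\]
\end{defn}

\begin{lemma} \label{lemma: fibred}
The essential crossed product $B = A \ress S$ has a fibred representation.
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible representation of $\Mloc(A)$, and let $H$ be the Stinespring space of $\pi \circ \EL$, which is the Hausdorff completion of $B \odot H_\pi$. The direct sum of these representations is faithful, so it suffices to decompose each $H$.

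Put $N \coloneqq \{s : \pi(i_s) = 1\}$, so that $\pi(i_s) = 0$ for $s \notin N$. Since $I_sI_t \subseteq I_{st}$, we have $i_si_t \le i_{st}$. Thus $N$ is an upward-closed inverse subsemigroup. Consequently $t^*t' \in N$ defines an equivalence relation on $\{t : t^*t \in N\}$, and each $s$ acts on the set $\Gamma_0$ of classes by the partial bijection $[t] \mapsto [st]$. Let $H_\gamma$ be the closed span of the spaces $B_t \odot H_\pi$ with $t \in \gamma$. Since $\EL(B_t^*B_{t'}) \subseteq Ai_{t^*t'}$, we have $H = \bigoplus_\gamma H_\gamma$. Moreover, $B_sH_\gamma \subseteq H_{s\gamma}$, and $B_sH_\gamma = 0$ if $s\gamma$ is undefined.

Suppose that $s\gamma = \gamma$, and take $t \in \gamma$, $x \in B_t$, and $a \in A_{ss^*}$. Then $t^*st \in N$. If $e \le t^*st$ is an idempotent, then $tet^* \le s$, and so $xA_e \subseteq \overline{I_sB}$. Since $(a\delta_s - a)I_s = 0$, the element $y \coloneqq (a\delta_s - a)x$ satisfies $yI_{t^*st} = 0$. Hence $\EL(y^*y)i_{t^*st} = 0$, and $\pi(\EL(y^*y)) = 0$. So $a\delta_s$ and $a$ agree on $H_\gamma$, and we can take $Q_s \coloneqq \sum_{s\gamma = \gamma} P_\gamma$. Finally, every partial bijection of $\Gamma_0$ extends to a permutation of $\Gamma \coloneqq \Gamma_0 \sqcup \Gamma_0$, and we put $H_\gamma \coloneqq 0$ on the second copy.
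\end{proof}

\subsection{Traces and Cuntz comparison}

When a crossed product $B$ is fixed, $\preceq$ denotes Cuntz subequivalence in $B$. The map $\Cu(A) \to \Cu(B)$ identifies $x \in \Cu(A_{s^*s})$ with its translate $\hat\alpha_s(x)$, as in \cite[Lemma~3.22]{ACHMT}.

A \emph{trace} is a lower-semicontinuous tracial weight $\tau\colon A^+ \to [0,\infty]$, not necessarily densely finite. We write $d_\tau$ for the associated functional on $\Cu(A)$. We call $\tau$ \emph{invariant} if $\tau \circ \alpha_s = \tau$ on $A_{s^*s}^+$ for all $s$. For $a, b \in A^+$, compressing by functions of $a$ that vanish on $[0,\eps]$ shows that
\begin{equation} \label{eq: cut}
a \le b + \eps \implies [(a-\eps)_+] \le [b] \text{ in } \Cu(A), \text{ and } \tau((a-\eps)_+) \le \tau(b).
\end{equation}

\begin{lemma} \label{lemma: transport}
Let $n \in B_s$, $x \in \Cu(A)$, and $C > 0$. If $d_\tau(x) \le C\tau(n^*n)$ for all traces $\tau$ on $A$, then $x \in \Cu(A_{s^*s})$, and $d_\tau(\hat\alpha_s(x)) \le C\tau(nn^*)$ for all $\tau$.
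\end{lemma}

\begin{proof}
A trace on $A_{s^*s}$ extends to a trace on $A$ that is infinite off $A_{s^*s}$. Apply the hypothesis to the extensions of $0$ and of $\tau \circ \alpha_s$.
\end{proof}

The algebra $A$ is \emph{pure} if $\Cu(A)$ is almost unperforated and, whenever $y' \ll y$ and $k \ge 1$, there is $z$ with $kz \le y$ and $y' \le (k+1)z$. Lower-semicontinuous $2$-quasitraces on exact C*-algebras are traces (\cite{Haa} and \cite[Remark~2.29]{BK}). So \cite[Theorem~1 and Lemma~1]{Rob} give the following. If $A$ has nuclear dimension at most $m$, or if $A$ is pure and exact and $m = 0$, then for $x, y \in \Cu(A)$ and $0 < \theta < 1$,
\begin{equation} \label{eq: comparison}
d_\tau(x) \le \theta \, d_\tau(y) \text{ for all traces } \tau \implies x \le (m+1)y.
\end{equation}

\subsection{Nuclear dimension and exactness}

We use the following facts from \cite[Propositions~2.3--2.6 and~3.2]{WZ10}. Nuclear dimension does not increase on passing to hereditary subalgebras, quotients, or inductive limits. For separable $C_0(Y)$ it equals $\dim Y$. If $A$ has nuclear dimension at most $m$, then every separable subalgebra lies in a separable subalgebra with the same bound. Moreover, there is a net of completely positive maps $\psi\colon A \to F$ and $\phi\colon F \to A$, with $F$ finite-dimensional, such that $\phi\psi \to \id$ pointwise, the maps $\psi$ are contractive and asymptotically of order zero, and each $\phi$ is a sum $\phi_0 + \dots + \phi_m$ of contractive order zero maps.

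Exactness of the crossed product enters only through the next lemma. All C*-tensor products are minimal.

\begin{lemma} \label{lemma: exact}
Let $C$ and $R$ be unital C*-algebras with $C$ exact, and let $\Phi$ be a state of $R \otimes C$.
\begin{enumerate}
\item If $\sigma$ is a representation of $R$ and $\Phi(\ker\sigma \otimes 1) = 0$, then $|\Phi(X)| \le \|(\sigma \otimes \id)(X)\|$ for all $X$.
\item Suppose that $R = \BB(\LL)$. Let $H$ be the GNS space of $\psi \coloneqq \Phi(1 \otimes \cdot)$, and let $q \in C''$ be a projection with $\psi(q) = 1$. If $X \in R \odot C$ satisfies $\|X\xi\|^2 \ge c\|\xi\|^2$ for all $\xi \in \LL \otimes qH$, then $\Phi(X^*X) \ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~(a), the Cauchy--Schwarz inequality shows that $\Phi$ vanishes on $\ker\sigma \otimes C$. By exactness this is the kernel of $\sigma \otimes \id$.

For part~(b), exact algebras have property~C \cite[Theorem~9.3.1]{BO}, so the canonical map $R \odot C'' \to (R \otimes C)''$ is continuous for the minimal norm. Thus $\Phi$ extends to a state of $R \otimes C''$ that is normal on $1 \otimes C''$. Let $e \in C''$ be the central cover of the GNS representation, and put $P \coloneqq 1 \otimes eq$. Then $\Phi(P) = 1$ and $PX^*XP \ge cP$.
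\end{proof}

\section{Tracial paradoxes} \label{sec: paradoxes}

In this section we carry out the first step of Tarski's argument, using a dynamical version of the Cuntz--Pedersen relation \cite{CP}. Fix a crossed product $B$.

\begin{defn}
For $a, b \in A^+$, we write $a \lhd b$ if there are finitely many $n_i \in \NN$ with $\sum_i n_i^*n_i = a$ and $\sum_i n_in_i^* \le b$. We call $\alpha$ \emph{tracially paradoxical} if $(u-\eps)_+ \lhd v$ for all $u \in A^+$, $\eps > 0$, and $v \in A^+ {\setminus} \{0\}$.
\end{defn}

The relation $\lhd$ contains $\le$ and respects sums and positive scalars. It is also transitive. Indeed, if $\sum_i n_in_i^* \le b = \sum_j m_j^*m_j$, then the limits $z_{ij} \coloneqq \lim_{\eps \to 0} m_j(b+\eps)^{-1/2}n_i$ exist in $\NN$ by \cite[Lemma~1.4.4]{Ped}, and they satisfy $\sum_j z_{ij}^*z_{ij} = n_i^*n_i$ and $\sum_i z_{ij}z_{ij}^* \le m_jm_j^*$. If $\|a - b\| < \eps$, then $(a-\eps)_+ = cbc^*$ for a contraction $c \in A$ by \cite[Lemma~2.2]{KR02}. Hence
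\begin{equation} \label{eq: perturb}
\|a - b\| < \eps \implies (a-\eps)_+ \lhd b.
\end{equation}

\begin{prop} \label{prop: paradox}
A minimal action with no nonzero densely finite invariant trace is tracially paradoxical.
\end{prop}

\begin{proof}
Fix $u \in A^+$, $\eps > 0$, and $v \in A^+ {\setminus} \{0\}$. The elements $nvn^*$ with $n \in \NN$ generate a nonzero invariant ideal of $A$, so $u$ is a limit of finite sums of them. Since $nvn^* \lhd \|n\|^2v$, \eqref{eq: perturb} gives
\begin{equation} \label{eq: minimal}
(u-\eps)_+ \lhd kv \quad \text{for some } k \ge 1.
\end{equation}
Suppose that $b \coloneqq (u-\eps)_+$ is nonzero. If $(j+1)b \lhd jb$ for some $j$, then iteration gives $b \lhd k^{-1}b \lhd v$, as required.

Otherwise, Tarski's theorem for preordered abelian monoids \cite[Theorem~3.4]{ACHMT} gives an additive $\lhd$-preserving map $\nu\colon A^+ \to [0,\infty]$ with $\nu(b) = 1$. Being additive and monotone, $\nu$ is homogeneous, and $\nu(n^*n) = \nu(nn^*)$ for $n \in \NN$. Since \eqref{eq: minimal} holds for all $u$, $\eps$, and $v$, the map $\nu$ is finite on all elements $(a-\eta)_+$ with $\eta > 0$, and is nonzero on nonzero elements. By \cite[Lemma~3.1]{ERS}, $\tau(a) \coloneqq \sup_{\eta > 0} \nu((a-\eta)_+)$ is a trace. It is nonzero, densely finite, and invariant, which is a contradiction.
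\end{proof}

\begin{lemma} \label{lemma: split}
Suppose that $\alpha$ is tracially paradoxical, and fix $v \in A^+ {\setminus} \{0\}$.
\begin{enumerate}
\item There are nonzero $v_0, v_1, \dotsc \in A^+$ with $v_0 \oplus \dots \oplus v_k \preceq v$ for all $k$.
\item For each $k$, there is a nonzero $v' \in A^+$ with $k[v'] \le [v]$ in $\Cu(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p \in A$ were a nonzero projection with $pAp = \C p$, then witnesses for $2p \lhd p$ would satisfy $n_i^*n_i = \|n_i\|^2p = n_in_i^*$, which is absurd. So $\overline{vAv}$ is infinite-dimensional, and contains a sequence of orthogonal nonzero positive elements. This proves~(a). For nonzero $a, b \in A^+$, paradoxicality gives a nonzero $n \in \NN$ with $n^*n \le a$ and $nn^* \le b$, and then $n^*n \preceq a, b$. By induction, $v_1, \dots, v_k$ have a common nonzero lower bound $v' \in A^+$ for $\preceq$.
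\end{proof}

\section{Stably finite crossed products} \label{sec: finite}

The next result extends part of \cite[Theorem~5.6]{ACHMT} to unbounded traces.

\begin{prop} \label{prop: finite}
Every densely finite invariant trace $\tau$ on $A$ extends to a densely finite trace on $B = A \rred S$. If $\tau \ne 0$ and $B$ is simple, then $B$ is stably finite.
\end{prop}

\begin{proof}
Extend $\tau$ to a normal trace $\tau''$ on $A''$ through its GNS representation. On $A_{s^*s}''$ we have $\tau'' = \sup_\lambda \tau''(e_\lambda^{1/2} \cdot e_\lambda^{1/2})$ for an approximate identity $(e_\lambda)$ in the Pedersen ideal of $A_{s^*s}$, so $\tau''$ is invariant under the maps $\alpha_s''$. Let $T \coloneqq \tau'' \circ \ER$, which is a lower-semicontinuous weight extending $\tau$.

Fix positive $e, f$ in the Pedersen ideal of $A$. The functionals $T(e \cdot e)$ and $T(f \cdot f)$ are bounded. For $x \in B_s$ and $y \in B_t$, write $exf = a\delta_s$ and $eyf = b\delta_t$, where $a, b \in eA$. By \cite[Lemma~2.11]{ACHMT}, $\alpha_s$ and $\alpha_t$ restrict to the same isomorphism $I_{s^*t} \to I_{ts^*}$. Hence
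\[
T(fx^*e^2yf) = \tau''(\alpha_{s^*}(a^*b)1_{s^*t}) = \tau''(a^*b1_{ts^*}) = \tau''(ba^*1_{ts^*}) = T(eyf^2x^*e).
\]
By linearity and continuity, $T(fx^*e^2xf) = T(exf^2x^*e)$ for all $x \in B$. Letting first $f^2$ and then $e^2$ run through an increasing approximate identity gives $T(x^*x) = T(xx^*)$. The trace $T$ is densely finite because the Pedersen ideal of $A$ generates $B$ as an ideal. A nonzero densely finite trace on a simple C*-algebra is faithful, and is finite on all projections in the stabilisation. So none of these projections is infinite.
\end{proof}

\section{Compact sets of characters} \label{sec: characters}

Throughout this section, $A$ is separable, $\alpha$ is tracially paradoxical, and $B$ is an exact crossed product with a fixed fibred representation. We put $\LL \coloneqq \ell^2(\Gamma)$, and we write $U_s \in \BB(\LL)$ for the unitary given by $\sigma_s$.

\begin{prop} \label{prop: characters}
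Let $D$ be a hereditary subalgebra of $A$, let $K$ be a compact finite-dimensional set of characters of $D$, and let $v \in A^+ {\setminus} \{0\}$. Then there is $a \in D^+$ such that $a \preceq v$ and $y(a) > 0$ for all $y \in K$.
\end{prop}

The proof takes four lemmas. In all of them we assume that $K$ is nonempty and totally disconnected, and that $\|v\| \le 1$.

\subsection{A bipartite graph}

Each $y \in K$ extends uniquely to a state $\omega_y$ of $A$, and this state is pure. Write $(\pi_y, \xi_y)$ for its GNS representation and $p_y \in A''$ for its support, which is a minimal projection. Then $\pi_y(d) = y(d)\pi_y(p_y)$ for $d \in D$, so the representations $\pi_y$ are pairwise inequivalent. By \cite[Proposition~2.2]{AAP}, $p_y$ is the limit of a decreasing net of positive contractions in $D$.

The map $D \to C(K)$ is surjective. Let $q \in D'' \subseteq A''$ be the corresponding central projection of $D''$. Choose positive contractions $f_0, h_0 \in D$ such that $f_0 = 1$ on $K$ and $h_0$ is strictly positive in the kernel of $D \to C(K)$. Then $f \coloneqq f_0(1-h_0)f_0$ satisfies $f^k \searrow q$.

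If $\pi_y(A_{s^*s}) \ne 0$, let $\pi_{y,s}$ be the irreducible representation of $A$ that extends $\pi_y \circ \alpha_{s^*}$. For fixed $s$, these are again pairwise inequivalent. For $n = a\delta_s$ and $\zeta \coloneqq \pi_{y,s}(a)\xi_y$, we have
\begin{equation} \label{eq: vector}
\omega_y(n^*cn) = \langle \pi_{y,s}(c)\zeta, \zeta \rangle \ \ (c \in A) \quad \text{ and } \quad \pi_{y,s}(nfn^*) = \langle \,\cdot\,, \zeta \rangle \zeta.
\end{equation}

Choose $m_i \in B_{t_i}$, for $1 \le i \le \ell$, with $\sum_i m_i^*m_i = (2f-1)_+$ and $\sum_i m_im_i^* \le v/400$. Then $\sum_i \omega_y(m_i^*m_i) = 1$ on $K$. Put $M \coloneqq 200\ell$. For each $y$ there are nonnegative integers $k_i$ with sum $M$, each of which is zero or strictly less than $2M\omega_y(m_i^*m_i)$. The same integers work near $y$. So on the compact space of \emph{edges}
\[
\Omega \coloneqq K \times \{1, \dots, M\}
\]
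there is a locally constant map $z \mapsto i(z)$ that takes the value $i$ at most $2M\omega_y(m_i^*m_i)$ times over each $y$. Write $y(z)$ for the first coordinate of $z$, and put $s_z \coloneqq t_{i(z)}$ and $\pi_z \coloneqq \pi_{y(z),s_z}$.

Given an irreducible representation $\pi$ and an index $i$, at most one $y$ has $\pi_{y,t_i} \cong \pi$, and then $\omega_y(m_i^*m_i) \le \Tr \pi(m_im_i^*)$ by \eqref{eq: vector}. Therefore,
\begin{equation} \label{eq: capacity}
\#\{z : \pi_z \cong \pi\} \le 2M \Tr \pi(v/400) \le \ell \rank \pi(v).
\end{equation}
Partition $\Omega$ into clopen sets $\Omega_1, \dots, \Omega_r$, on each of which $s_z$ and the second coordinate are constant. Distinct edges in one $\Omega_i$ have inequivalent representations $\pi_z$.

A \emph{labelling} of a clopen set of edges is a locally constant choice of contractions $n_z \in B_{s_z} \cap \overline{vB}$ with $\lambda_z \coloneqq \omega_{y(z)}(n_z^*n_z) > 1/2$. By \eqref{eq: vector}, $\omega_z \coloneqq \lambda_z^{-1}\omega_{y(z)}(n_z^* \cdot n_z)$ is then a vector state of $\pi_z$, and it depends continuously on $z$. Its support is the minimal projection $p_z = \lambda_z^{-1}n_zp_{y(z)}n_z^*$.

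\begin{lemma} \label{lemma: sort}
There are a labelling of $\Omega$ and a closed equivalence relation $\sim$ on $\Omega$ such that each class has at most $\ell$ elements and meets each $\Omega_i$ at most once, and $\|p_zp_{z'}\| \le 1/(8r)$ whenever $z \not\sim z'$.
\end{lemma}

\begin{proof}
Put $\kappa \coloneqq (8r)^{-2}$. For any labelling, consider the transition probability $\tp(z,z') \coloneqq \|p_zp_{z'}\|^2 = \omega_z(p_{z'})$. It is the infimum of the quotients
\[
\frac{\omega_z(n_{z'}dn_{z'}^*)}{\lambda_{z'} \, \omega_{y(z')}(d)} \qquad (d \in D^+, \ \omega_{y(z')}(d) > 0),
\]
so it is upper-semicontinuous. On the set of pairs with $\pi_z \cong \pi_{z'}$ it is continuous, because by \eqref{eq: vector} it equals the quotient with $d = f$. Off that set it vanishes. It follows that
\begin{equation} \label{eq: gap}
\tp(z,z') \notin [\kappa, 1-\kappa]
\end{equation}
is an open condition on $(z,z')$. Write $z \sim z'$ for the closed relation $\tp(z,z') \ge 1/2$. If \eqref{eq: gap} holds for all pairs, then $\sim$ is an equivalence relation, because $(1 - \tp(z,z'))^{1/2} = \|p_z - p_{z'}\|$ and $1 - 4\kappa > \kappa$. So it suffices to find a labelling that satisfies \eqref{eq: gap} and has classes of size at most $\ell$.

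Suppose that this has been done on $\Omega' \coloneqq \Omega_1 \cup \dots \cup \Omega_{k-1}$. Fix $z_0 \in \Omega_k$, and put $\pi \coloneqq \pi_{z_0}$ and $s \coloneqq s_{z_0}$. Each edge $z' \in \Omega'$ with $\pi_{z'} \cong \pi$ determines a unit vector in the closed range of $\pi(v)$, up to a scalar. If some class of such edges has fewer than $\ell$ elements, let $\zeta$ be the vector of one of its members. Otherwise, \eqref{eq: capacity} shows that there are fewer than $\rank \pi(v)$ such classes. In that case, let $\zeta$ be a unit vector in the closed range of $\pi(v)$ that is orthogonal to one member of each class. By Bessel's inequality, its transition probability with every member is less than $\kappa$.

Kadison's transitivity theorem, applied to $A_{ss^*}$ and to $\overline{vAv}$, gives a contraction $a \in A_{ss^*} \cap \overline{vA}$ with $\pi(a)\xi_{y(z_0)} = \zeta$. Label a small clopen neighbourhood $V \subseteq \Omega_k$ of $z_0$ by $a\delta_s$. In both cases, \eqref{eq: gap} holds on $\{z_0\} \times \Omega'$, and $z_0$ is related to fewer than $\ell$ edges of $\Omega'$. By compactness, we can shrink $V$ so that \eqref{eq: gap} holds on $V \times \Omega'$, and so that for each $i < k$, an edge of $V$ is related to an edge of $\Omega_i$ only if $z_0$ is. Then every edge of $V$ is related to fewer than $\ell$ edges of $\Omega'$. Cover $\Omega_k$ by finitely many such sets $V$, and make them disjoint. Distinct edges of $\Omega_k$ have transition probability $0$, so this completes the inductive step.
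\end{proof}

Fix such a labelling. A \emph{weight} is a locally constant function $w\colon \Omega \to [0,1]$ whose sum over the edges at each $y \in K$ is $1$, and whose sum over each class (the \emph{load} of the class) is less than $1/100$. The constant function $1/M$ is a weight. Let $G_w$ be the bipartite multigraph with left vertices $K$, right vertices $\Omega/{\sim}$, and edges $\{z : w(z) > 0\}$.

\subsection{Cancelling short cycles}

\begin{lemma} \label{lemma: girth}
For each $g \ge 0$, there is a weight $w$ such that $G_w$ has no cycle of length at most $2g$.
\end{lemma}

\begin{proof}
We use induction on $g$. Suppose that $g \ge 1$ and that $G_w$ has no cycle of length less than $2g$. Its cycles of length $2g$ are then exactly the tuples of edges $(z_j^-, z_j^+)_{j \in \mathbb{Z}/g}$ of positive weight with
\[
y(z_j^-) = y(z_j^+), \qquad z_j^- \ne z_j^+, \qquad z_j^+ \sim z_{j+1}^-, \qquad z_j^+ \ne z_{j+1}^-.
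\]
Both inequalities say that the two edges lie in different sets $\Omega_i$, so these tuples form a compact set. Each tuple has a neighbourhood, which we call a \emph{box}, of the following form. There are disjoint clopen sets $O_j \subseteq K$, and $z_j^\pm$ ranges over $O_j^\pm \coloneqq O_j \times \{k_j^\pm\}$, where $k_j^+ \ne k_j^-$. Each $O_j^\pm$ lies in some $\Omega_i$, and no class meets two of the sets $O_j^+$. Finitely many boxes contain all the cycles. So it suffices to destroy the cycles in one box without enlarging the support of $w$.

For $y \in O_j$, write $y^\pm \coloneqq (y, k_j^\pm)$, and put $\theta(y) \coloneqq y'$ if $y' \in O_{j+1}$ and $y^+ \sim (y')^-$. This is a partial map with compact graph. Let $Z$ be the compact set of left vertices of cycles of $G_w$ in the box, and suppose that $Z \ne \varnothing$. Then $\theta(Z) = Z$. Put $t \coloneqq \min_{y \in Z} w(y^-) > 0$, and let $\Lambda < 1/100$ be the largest load. For $y \in O_j$, let $\mu(y)$ be the total weight of the edges that are equivalent to $y^+$ and lie outside $O_{j+1}^-$. The function $\mu$ is upper-semicontinuous, takes finitely many values, and is at most $\Lambda - t$ on $Z$. Hence $Z$ has a clopen neighbourhood $V_1 \subseteq \bigcup_j O_j$ on which
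\[
w(y^+) > 0, \qquad w(y^-) \ge t, \qquad \mu(y) \le \Lambda - t.
\]
Choose $N$ with $\Lambda + t/N < 1/100$, and clopen sets $V_1 \supseteq \dots \supseteq V_N \supseteq Z$ with $\theta(V_{k+1}) \subseteq V_k$. The function $h \coloneqq \frac1N \sum_k 1_{V_k}$ satisfies $h(\theta(y)) \ge h(y) - 1/N$ whenever $\theta(y)$ is defined.

For each $y \in V_1$, move the weight $th(y)$ from $y^-$ to $y^+$. This preserves the sums at left vertices and does not enlarge the support. A class contains at most one edge $y^+$ with $y \in V_1$. If $\theta(y)$ is defined, then its new load is at most $\Lambda + t(h(y) - h(\theta(y))) \le \Lambda + t/N$. If not, then its new load is at most $\mu(y) + t \le \Lambda$. So we again have a weight. The cycles in the box with an edge $y^-$ of weight $t$ have been destroyed, and on the others each $w(y^-)$ has dropped by exactly $t$. Thus $w(y^-)$ takes fewer values on the new set $Z$, and after finitely many repetitions $Z$ is empty.
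\end{proof}

\subsection{The lower bound}

Refine $\Omega_1, \dots, \Omega_r$ to a finite clopen partition $(\Delta_i)_i$ such that $n_z = n_i$ and $s_z = s_i$ are constant on $\Delta_i$. Given a weight $w$, choose $d_i \in D$ such that $y(d_i) = w(z)^{1/2}$ if $y = y(z)$ for some $z \in \Delta_i$, and $y(d_i) = 0$ for all other $y \in K$. Define
\[
x_w \coloneqq \sum_i n_id_i \in \overline{vB} \quad \text{ and } \quad X_w \coloneqq \sum_i U_{s_i} \otimes n_id_i \in \BB(\LL) \odot B.
\]
We call a representation of the unitisation $\tilde B$ on a Hilbert space $H$ \emph{discrete} if $qH = \bigoplus_{y \in K} p_yH$.

\begin{lemma} \label{lemma: discrete}
There is a weight $w$ such that $\|X_w\xi\|^2 \ge \frac18\|\xi\|^2$ for every discrete representation on $H$ and every $\xi \in \LL \otimes qH$.
\end{lemma}

\begin{proof}
For a weight $w$ and a unit vector $\xi \in \LL \otimes qH$, put
\[
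\xi(y) \coloneqq (1 \otimes p_y)\xi \quad \text{ and } \quad \eta_z \coloneqq w(z)^{1/2}(U_{s_z} \otimes n_z)\xi(y(z)) \in \LL \otimes p_zH.
\]
Then $X_w\xi = \sum_z \eta_z$ and $\frac12 \le \sum_z \|\eta_z\|^2 \le 1$. For each $z$, at most $r$ edges $z'$ satisfy $p_zp_{z'} \ne 0$. So by Lemma~\ref{lemma: sort}, the terms $\langle \eta_{z'}, \eta_z \rangle$ with $z \not\sim z'$ have total modulus at most $1/8$. It remains to choose $w$ so that
\[
\Sigma(w,\xi) \coloneqq \sum_{z \sim z', \, z \ne z'} \langle \eta_{z'}, \eta_z \rangle
\]
always has modulus at most $1/4$. Suppose that this is impossible. By Lemma~\ref{lemma: girth} there are weights $w_k$ whose graphs have girth greater than $2k$, and unit vectors $\xi_k$ in discrete representations, with $|\Sigma(w_k,\xi_k)| > 1/4$.

For $i \ne j$, define a contraction on $\ell^2(K) \otimes \LL$ by
\[
T_{ij}^k \coloneqq \sum_{z \in \Delta_i, \, z' \in \Delta_j, \, z \sim z'} (w_k(z)w_k(z'))^{1/2} \, e_{y(z),y(z')} \otimes U_{s_i}^*U_{s_j}.
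\]
Let $\hat G_k$ be the forest formed by the universal covers of the components of $G_{w_k}$. Define $\hat T_{ij}^k$ by the same formula in $\hat G_k$, summing over pairs of lifted edges with a common right vertex. Let $R$ be the unital C*-algebra generated by the operators $T_{ij} \coloneqq \bigoplus_k (T_{ij}^k \oplus \hat T_{ij}^k)$, and let $\sigma$ be its representation on the sum of the spaces belonging to the forests. Put $Y \coloneqq \sum_{i \ne j} T_{ij} \otimes n_i^*n_j$.

The unit vector $\sum_y e_y \otimes \xi_k(y)$ defines a state $\Phi_k$ of $R \otimes \tilde B$ with $\Phi_k(Y) = \Sigma(w_k,\xi_k)$. Let $\Phi$ be a weak* cluster point of these states, so that $|\Phi(Y)| \ge 1/4$. Let $P$ be a $*$-polynomial. Since the projections $p_y$ are orthogonal, $|\Phi_k(P(T_{ij}) \otimes 1)|$ is at most the supremum of the norms of the diagonal entries of $P(T_{ij}^k)$. These entries are sums over closed walks of bounded length. For large $k$ such walks lift to closed walks, so the same entries occur in $P(\hat T_{ij}^k)$. Hence $|\Phi(T \otimes 1)| \le \|\sigma(T)\|$ for all $T \in R$. Lemma~\ref{lemma: exact}(a) now gives $\|(\sigma \otimes \id)(Y)\| \ge 1/4$.

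On the other hand, the $k$-th summand of $(\sigma \otimes \id)(Y)$ is the off-diagonal part of $Z^*Z$, where $Z$ is the matrix from the left to the right vertices of $\hat G_k$ with entry $w_k(z)^{1/2}U_{s_z} \otimes n_z$ on each lift of $z$. Root each tree, and write $Z = Z_1 + Z_2$, where $Z_1$ contains the edges whose left end is the parent of their right end. Each vertex has at most one parent. So $Z_1^*Z_1$ is diagonal with norm at most $1$, and $Z_2Z_2^*$ is diagonal with norm at most $1/100$. The matrix $Z_1^*Z_2$ has zero diagonal, and the off-diagonal part of $Z_2^*Z_2$ is a difference of two positive operators of norm at most $1/100$. Therefore $\|(\sigma \otimes \id)(Y)\| \le \frac{2}{10} + \frac{1}{100} < \frac14$, which is a contradiction.
\end{proof}

Fix such a weight, and write $x \coloneqq x_w$ and $X \coloneqq X_w$. We now use exactness a second time, together with a form of Fell's absorption principle, to pass from discrete representations to arbitrary ones.

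\begin{lemma} \label{lemma: states}
Every state $\omega$ of $B$ with $\omega(f) = 1$ satisfies $\omega(x^*x) \ge 1/8$.
\end{lemma}

\begin{proof}
Let $H = \bigoplus_\gamma H_\gamma$ be the space of the fibred representation, and extend $\omega$ to a state of $\BB(H)$. The isometry $W\colon H \to \LL \otimes H$ given by $W\xi \coloneqq \sum_\gamma e_\gamma \otimes P_\gamma\xi$ satisfies $(U_s \otimes n)W = Wn$ for $n \in B_s$. So the state $\Phi \coloneqq \omega(W^* \cdot W)$ of $\BB(\LL) \otimes \tilde B$ satisfies $\Phi(X^*X) = \omega(x^*x)$. Its marginal $\psi \coloneqq \Phi(1 \otimes \cdot)$ agrees with $\omega$ on $A$, so $\psi(q) = 1$. By Lemma~\ref{lemma: exact}(b), it suffices to prove that, in the GNS space $H_\psi$,
\begin{equation} \label{eq: goal}
\|X\xi\|^2 \ge \tfrac18\|\xi\|^2 \quad \text{for all } \xi \in \LL \otimes qH_\psi.
\end{equation}

For $a \in A$ and $d \in D$, we have $q(da - ad)q = 0$, because $qaq = q(faf)$ lies in the commutative algebra $qD$. The positive functional $a \mapsto \omega(aQ_s)$ on $A$ is dominated by $\omega$, and so is supported by $q$. Hence $\psi(d \cdot a\delta_s) = \omega(daQ_s) = \omega(adQ_s) = \psi(a\delta_s \cdot d)$ for $a \in A_{ss^*}$. Thus $\psi$ belongs to the compact convex set $\mathcal{C}$ of states $\chi$ of $\tilde B$ such that $\chi(f) = 1$ and $\chi(db) = \chi(bd)$ for all $d \in D$ and $b \in \tilde B$.

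If $\chi \in \mathcal{C}$ and $d \in D$ is a positive contraction, then $\chi(d \,\cdot)$ and $\chi((1-d) \,\cdot)$ are nonnegative multiples of elements of $\mathcal{C}$. So an extreme point of $\mathcal{C}$ is multiplicative on $D$, and its restriction to $D$ lies in $K$. By the Krein--Milman theorem, $\psi$ is the barycentre of a probability measure on the compact set of states $\chi$ with $\chi|_D \in K$.

For such a state, $\chi|_A = \omega_y$ for some $y$. Its GNS space is spanned by the vectors $n\xi_\chi$ with $n \in \NN$, and by \eqref{eq: vector} each nonzero one generates an irreducible representation of $A$. An irreducible representation $\pi$ of $A$ with $\pi(q) \ne 0$ is equivalent to some $\pi_{y'}$, and then $\pi(q) = \pi(p_{y'})$. So the GNS representation of $\chi$ is discrete, and \eqref{eq: goal} holds for $\chi$ by Lemma~\ref{lemma: discrete}.

Finally, \eqref{eq: goal} can be tested on the vectors $\sum_j \zeta_j \otimes qb_j\xi_\psi$, with $\zeta_j \in \LL$ and $b_j \in \tilde B$. It then becomes a family of inequalities
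\[
\lim_{k \to \infty} \sum_{i,j} \psi(b_i^*f^kc_{ij}f^kb_j) \ge 0,
\]
where the $c_{ij} \in \tilde B$ are slices of $X^*X - \frac18$ that do not depend on $\psi$. By dominated convergence, these inequalities pass to barycentres.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: characters}]
First suppose that $K$ is totally disconnected. By Lemma~\ref{lemma: states} and compactness of the quasi-state space, there is $\eps \in (0,1)$ such that every state $\omega$ of $B$ with $\omega(f) \ge 1 - \eps$ has $\omega(x^*x) \ge 1/9$. Put $a \coloneqq (f - 1 + \eps)_+$. Then $ax^*xa \ge a^2/9$, so $a \preceq x^*x \preceq v$, and $a = \eps$ on $K$.

We now use induction on $\dim K$. The compact metrisable space $K$ has a basis $(O_j)_{j \ge 1}$ whose boundaries have smaller dimension. Take $v_0, v_1, \dotsc$ as in Lemma~\ref{lemma: split}(a). For $j \ge 1$, choose $a_j \in D^+$ with $a_j \preceq v_j$ and $a_j > 0$ on $\partial O_j$. The compact set $\{y \in K : y(a_j) = 0 \text{ for all } j \ge 1\}$ misses every $\partial O_j$, so it is totally disconnected. Thus some $a_0 \in D^+$ with $a_0 \preceq v_0$ is positive on it. By compactness, some $a \coloneqq a_0 + \dots + a_k$ is positive on $K$, and $a \preceq v$.
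\end{proof}

\subsection{Type I quotients}

Let $D$ be a hereditary subalgebra of $A$. We call a weak* compact set $L$ of positive contractive functionals on $D$ \emph{thin} if, for every nonzero $v \in A^+$, there is $a \in D^+$ with $a \preceq v$ and $\omega(a) > 0$ for all $\omega \in L$. By Lemma~\ref{lemma: split}(a), finite unions of thin sets are thin.

\begin{cor} \label{cor: type I}
Suppose in addition that $A$ has finite nuclear dimension, and let $I$ be an ideal of $D$ such that $D/I$ is of type I. Then for all $c \in D^+$ and $\eps > 0$, the set
\[
L(c,\eps) \coloneqq \{\omega \in D^* : \omega \ge 0, \ \|\omega\| \le 1, \ \omega(I) = 0, \ \omega(c) \ge \eps\}
\]
is thin.
\end{cor}

\begin{proof}
The elements $c \in D^+$ for which every $L(c,\eps)$ is thin form a closed hereditary cone containing $I^+$. If $b \in D$ is a contraction and $b^*b$ is in this cone, then so is $bb^*$. Indeed, $\omega \mapsto \omega(b \cdot b^*)$ maps $L(bb^*,\eps)$ into $L(b^*b,\eps^2)$, and $bab^* \preceq a$. So the cone is the positive part of an ideal $J \supseteq I$.

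Suppose that $J \ne D$. Then $D/J$ contains a nonzero positive abelian element, which we lift to $c \in D^+$. The image of $\overline{cAc}$ in $D/J$ is $C_0(Y)$, where $Y$ is finite-dimensional. Fix $\eps > 0$ and $v \ne 0$, and choose nonzero $v_0, v_1 \in A^+$ with $v_0 \oplus v_1 \preceq v$. Proposition~\ref{prop: characters} gives a positive $a_0 \in \overline{cAc}$ with $a_0 \preceq v_0$ that is positive on $\{y \in Y : y(c) \ge \eps/2\}$. A multiple of $a_0$ dominates $(c - \eps/2)_+$ modulo $J$. So no element of the compact set $L' \coloneqq \{\omega \in L(c,\eps) : \omega(a_0) = 0\}$ vanishes on $J$. Hence $L' \subseteq L(c',\eps')$ for a strictly positive $c' \in J$ and some $\eps' > 0$, and some $a_1 \in D^+$ with $a_1 \preceq v_1$ is positive on $L'$. Now $a_0 + a_1 \preceq v$ is positive on $L(c,\eps)$. Thus $c \in J$, which is a contradiction.
\end{proof}

\section{Division in the coefficient algebra} \label{sec: division}

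In this section, $B$ is any crossed product. We do not assume that it is exact.

\begin{prop} \label{prop: large}
Suppose that $A$ has nuclear dimension at most $m$. Let $v \in A^+$ be a contraction, and let $n_i \in B_{s_i}$, for $1 \le i \le \ell$, satisfy $\sum_i n_in_i^* \le v/(512(m+1)^3)$. Let $I$ be a hereditary subalgebra of $A$ on which $\sum_i n_i^*n_i$ acts as a unit. If every irreducible representation of $I$ has dimension at least $N \coloneqq 64(m+1)\ell$, then $[c] \le (m+1)[v]$ in $\Cu(B)$ for all $c \in I^+$.
\end{prop}

\begin{proof}
By functional calculus, it suffices to bound $[(c - \frac34)_+]$ when $\|c\| < 1$. Put $\eta \coloneqq 1/(4(m+1))$, $\kappa \coloneqq \eta/(8\ell)$, and $k \coloneqq 16/\eta$, so that $N = k\ell$.

\emph{Step 1: an element of large rank.} Let $\omega$ be a positive contractive functional on $I$ with $\omega(c) \ge \eta/2$. Its GNS space has dimension at least $N$. So there are $b_1, \dots, b_N \in I$ and $f \in I^+$ with $\|f\| < 1$ such that the matrix $[\omega(b_i^*(f - \frac12)b_j)]_{i,j}$ is positive definite. This condition is open in $\omega$ and is preserved by increasing $f$. These functionals form a compact set, and the positive part of the open unit ball is directed, so one $f \ge c$ works for all of them. Thus, in every representation $\pi$ of $I$ with $\|\pi(c)\| > \eta/2$, the operator $\pi(f) - \frac12$ is positive definite on an $N$-dimensional subspace.

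\emph{Step 2: choosing an approximation.} Take a net of approximations $(F,\psi,\phi)$ for $I$ as in Section~\ref{sec: prelim}. For a simple summand $\beta$ of $F$, write $\psi_\beta$ for the corresponding component of $\psi$, and let $r_\beta$ be the number of eigenvalues of $\psi_\beta(f)$ that exceed $\eta/4$. We claim that, eventually,
\begin{equation} \label{eq: large}
\|\psi_\beta(c)\| > \eta \implies r_\beta \ge N \qquad \text{for all } \beta.
\end{equation}
If not, then an ultraproduct of offending components is a contractive order zero map $\Psi\colon I \to \BB(H)$ with $\|\Psi(c)\| \ge \eta$ and $\rank (\Psi(f) - \eta/4)_+ < N$. By \cite[Theorem~3.3]{WZ09}, $\Psi = h\pi$ for a representation $\pi$ and a positive contraction $h$ commuting with it. On the spectral subspace of $h$ for $(\eta/2, 1]$, we have $\|\pi(c)\| \ge \eta$ and $\Psi(f) \ge \frac{\eta}{2}\pi(f)$. This contradicts Step~1.

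Put $a_i \coloneqq f^{1/2}n_i^*n_if^{1/2} \in I$, so that $\sum_i a_i = f$. Fix an approximation that satisfies \eqref{eq: large} and has $\|\phi\psi(a) - a\| < \eta\kappa$ for $a \in \{c, a_1, \dots, a_\ell\}$. For projections $p \in F$, define
\[
\Theta(p) \coloneqq \sum_{j=0}^m [(\phi_j(p) - \eta)_+] \in \Cu(A).
\]
Since the maps $\phi_j$ have order zero, $\Theta$ induces an additive map on the Murray--von Neumann semigroup of $F$.

\emph{Step 3: rounding.} Choose projections $p_i \in F$ with rank $\lfloor \Tr (\psi_\beta(a_i) - \kappa)_+ \rfloor$ in each summand $\beta$. Compressing by the spectral projection of $\psi_\beta(f)$ for $(\eta/4,1]$ gives
\[
\sum_i \Tr (\psi_\beta(a_i) - \kappa)_+ \ge r_\beta(\eta/4 - \ell\kappa) = 2r_\beta/k.
\]
If $r_\beta \ge N$, then the ranks of the $p_i$ in $\beta$ add up to at least $2r_\beta/k - \ell \ge r_\beta/k$. Let $p$ be the spectral projection of $\psi(c)$ for $(\eta,1]$. Its rank in $\beta$ is at most $r_\beta$, and by \eqref{eq: large} is zero unless $r_\beta \ge N$. Hence $\Theta(p) \le k\sum_i \Theta(p_i)$. Since $\psi(c) \le p + \eta$, we have
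\[
c \le \sum_j (\phi_j(p) - \eta)_+ + 2(m+1)\eta + \eta\kappa \le \sum_j (\phi_j(p) - \eta)_+ + \tfrac34.
\]
So \eqref{eq: cut} gives $[(c - \frac34)_+] \le k\sum_i \Theta(p_i)$.

\emph{Step 4: moving the pieces.} Let $\tau$ be a trace on $A$. For a minimal projection $e \in F$ and $t \ge 0$, functional calculus gives
\[
\eta \, (t - \kappa)_+ \, d_\tau((\phi_j(e) - \eta)_+) \le \tau((t\phi_j(e) - \eta\kappa)_+).
\]
Sum this over a diagonalisation of $\psi(a_i)$, and use $\phi_j\psi(a_i) \le a_i + \eta\kappa$ and \eqref{eq: cut}, to get
\[
\eta \, d_\tau((\phi_j(p_i) - \eta)_+) \le \tau((\phi_j\psi(a_i) - \eta\kappa)_+) \le \tau(a_i) \le \tau(n_i^*n_i).
\]
Thus $d_\tau(k\Theta(p_i)) \le 256(m+1)^3\tau(n_i^*n_i)$. By Lemma~\ref{lemma: transport}, $z \coloneqq \sum_i \hat\alpha_{s_i}(k\Theta(p_i))$ is defined and satisfies $d_\tau(z) \le \frac12 d_\tau(v)$ for all $\tau$. By \eqref{eq: comparison}, $z \le (m+1)[v]$. Since $z$ and $k\sum_i \Theta(p_i)$ have the same image in $\Cu(B)$, the result follows from Step~3.
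\end{proof}

For pure algebras, the rounding can be done directly in the Cuntz semigroup.

\begin{prop} \label{prop: pure}
If $A$ is pure and exact and $\alpha$ is tracially paradoxical, then $u \preceq v$ for all $u, v \in A^+$ with $v \ne 0$.
\end{prop}

\begin{proof}
We may assume that $\|v\| \le 1$. Fix $\eps > 0$, and put $u_0 \coloneqq (u-\eps)_+$. Let $e$ be a function of $u$, with values in $[0,1]$ and vanishing near $0$, such that $eu_0 = u_0$. Then $e \lhd v/4$, with witnesses $n_i \in B_{s_i}$ for $1 \le i \le \ell$. Put $a_i \coloneqq n_i^*n_i$ and $k \coloneqq 8\ell$, and define
\[
y_i' \coloneqq \sum_{j=2}^{k+1} [(a_i - j/k)_+] \ \ll \ y_i \coloneqq \sum_{j=1}^k [(a_i - j/k)_+].
\]
Since $\tau(a) = \int_0^\infty d_\tau((a-t)_+) \, dt$, we have $d_\tau(y_i) \le k\tau(a_i)$ and $d_\tau(y_i') \ge k\tau((a_i - 2/k)_+)$. By \eqref{eq: cut},
\[
\sum_i d_\tau(y_i') \ge k\tau((e - 2\ell/k)_+) \ge 6\ell \, d_\tau(u_0).
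\]
Choose $z_i$ with $kz_i \le y_i$ and $y_i' \le (k+1)z_i$. Then $d_\tau(u_0) \le \frac34 d_\tau(2\sum_i z_i)$ for all $\tau$, and Lemma~\ref{lemma: transport} gives $d_\tau(2\sum_i \hat\alpha_{s_i}(z_i)) \le \frac12 d_\tau(v)$. Two applications of \eqref{eq: comparison} show that $u_0 \preceq v$.
\end{proof}

\section{Antiliminal coefficient algebras} \label{sec: antiliminal}

In this section, $B$ is any crossed product, and $1_D \in A''$ denotes the open projection of a hereditary subalgebra $D \subseteq A$. Aperiodicity, which goes back to Kishimoto \cite{Kis}, says that suitable compressions of the off-diagonal elements of $B$ are small. We show that, for any action, suitable compressions are almost central.

\begin{lemma} \label{lemma: central}
Let $x \in B$ and $\eps > 0$. Every nonzero hereditary subalgebra of $A$ contains a nonzero hereditary subalgebra $D$ such that $\|1_D(xc - cx)1_D\| \le \eps$ for all contractions $c \in D$.
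\end{lemma}

\begin{proof}
The conclusion passes to smaller hereditary subalgebras, so by linearity and density we may assume that $x \in B_s$. Consider the infimum of $\|1_Dx1_D\|$ over the nonzero hereditary subalgebras $D$ of the given one. If it is $0$, then we are done. Otherwise, rescale $x$ and $\eps$ so that it is $1$. Put $\eta \coloneqq \eps/4$, and choose $D$ such that $y \coloneqq 1_Dx1_D$ satisfies $\|y\|^2 \le 1 + \eta^2$.

Let $p$ be a minimal projection of $D''$, with pure state $\omega$. We claim that $\|pxp\| \ge 1$. Choose positive contractions $d_\lambda \in D$ with $d_\lambda \searrow p$. Then $\|d_\lambda^{1/2}xp\|^2 = \omega(x^*d_\lambda x) \to \|pxp\|^2$. For fixed $\lambda$, Dini's theorem on the quasi-state space of $B$ gives $\|d_\lambda^{1/2}xd_\mu^{1/2}\| \to \|d_\lambda^{1/2}xp\|$. Hence $\|d_\mu^{1/2}xd_\mu^{1/2}\| \to \|pxp\|$. For $0 < t < 1$, the hereditary subalgebra $D'$ generated by $(d_\mu - t)_+$ is nonzero, so $1 \le \|1_{D'}x1_{D'}\| \le t^{-1}\|d_\mu^{1/2}xd_\mu^{1/2}\|$. This proves the claim.

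Since $y^*A''y \subseteq A''$, both $py^*yp$ and $py^*pyp$ are scalar multiples of $p$. So $\|(1-p)yp\|^2 = \|yp\|^2 - \|pyp\|^2 \le \eta^2$. The same holds for $y^*$, and therefore $\|yp - py\| \le \eta$.

Let $u \in D''$ be a unitary. Up to a phase, any unit vector in a Hilbert space can be carried to any other by a reflection. So there are a minimal projection $p' \in D''$ and a scalar $\zeta$ of modulus $1$ such that $u' \coloneqq \zeta(1_D - 2p')$ satisfies $u'p = up$. Then
\[
\|(yu - uy)p\| \le \|yu' - u'y\| + \|(u' - u)(1-p)yp\| \le 4\eta.
\]
By the Russo--Dye theorem, $\|(yc - cy)p\| \le \eps$ for all contractions $c \in D$ and all minimal $p \in D''$. Now let $d, d' \in D$ be contractions, and put $n \coloneqq d(xc - cx)d' \in B_s$. Since $n^*n \in D$, we have $\|n\| = \sup_p \|np\|$. The range projection of $d'p$ is minimal or zero, so $\|n\| \le \eps$. Letting $d$ and $d'$ run through an approximate identity completes the proof.
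\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
Fix $b \in B^+ {\setminus} \{0\}$. The ideal generated by $b$ contains some $a_0 \in A^+$ of norm $1$. Choose $y_1, \dots, y_k \in B$ with $\|\sum_i y_i^*by_i - a_0\| < 1/4$, and put $x_{ij} \coloneqq y_i^*by_j$. Apply Lemma~\ref{lemma: central} repeatedly inside the hereditary subalgebra generated by $(a_0 - \frac34)_+$. This gives a nonzero hereditary subalgebra $D$ such that
\[
1_D\Big(\sum_i x_{ii}\Big)1_D \ge \tfrac12 1_D \quad \text{ and } \quad \|1_D(x_{ij}c - cx_{ij})1_D\| \le \frac{1}{4k^2}
\]
for all $i, j$ and all contractions $c \in D$.

Since $A$ is antiliminal, $D$ has an irreducible representation of dimension at least $k$. By Glimm's lemma (see \cite[Proposition~4.10]{KR00}), there is a nonzero homomorphism $C_0((0,1], M_k) \to D$. Hence there are contractions $c_1, \dots, c_k \in D$ and a nonzero $a \in D^+$ such that $c_i^*c_ia = a$, and $c_i^*c_j = 0$ for $i \ne j$. Let $P$ be the support projection of $a$, and put $y \coloneqq \sum_i y_ic_i$. Then $Py^*byP = \sum_{i,j} Pc_i^*x_{ij}c_jP$ is within $1/4$ of $\sum_{i,j} Px_{ij}c_i^*c_jP = \sum_i Px_{ii}P$. So $ay^*bya \ge a^2/4$, and $a \preceq b$.
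\end{proof}

\section{Purely infinite crossed products and the dichotomy} \label{sec: infinite}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Put $B \coloneqq A \ress S$. The action is tracially paradoxical by Proposition~\ref{prop: paradox}. Fix $u, v \in A^+$ with $v \ne 0$. It suffices to prove that $u \preceq v$, because proper infiniteness then follows from Lemma~\ref{lemma: split}(a).

Suppose that (a) holds, and let $m$ be the nuclear dimension of $A$. We first reduce to the setting of Section~\ref{sec: characters}. Recursively choose increasing sequences of separable subalgebras $A^{(k)} \ni u, v$ of nuclear dimension at most $m$, and of countable unital inverse subsemigroups $S^{(k)}$, with two properties. First, $\alpha_s(A^{(k)} \cap A_{s^*s}) \subseteq A^{(k+1)}$ for $s \in S^{(k)}$. Second, for $a, b$ in a countable dense set of positive elements of $A^{(k)}$, and for rational $\eps, \eps' > 0$ with $\eps' < \|b\|$, the relation $(a-\eps)_+ \lhd (b-\eps')_+$ has witnesses $c\delta_s$ with $c \in A^{(k+1)}$ and $s \in S^{(k+1)}$. Then $\alpha$ restricts to an action of $\bigcup_k S^{(k)}$ on the closure of $\bigcup_k A^{(k)}$, and this action is tracially paradoxical by \eqref{eq: perturb}. The corresponding elements $c\delta_s$ generate an exact crossed product inside $B$. The fibred representation from Lemma~\ref{lemma: fibred} restricts to it. So we may assume the hypotheses of Section~\ref{sec: characters}.

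By Lemma~\ref{lemma: split}, there are nonzero contractions $v_0, v_1 \in A^+$ with $[v_0] + (m+1)[v_1] \le [v]$ in $\Cu(B)$. Fix $\eps > 0$, and put $u_0 \coloneqq (u-\eps)_+$ and $D \coloneqq \overline{u_0Au_0}$. Let $e$ be a positive function of $u$, vanishing near $0$, that acts as a unit on $D$. Then $e \lhd v_1/(512(m+1)^3)$, with $\ell$ witnesses, say. Let $I$ be the intersection of the kernels of the representations of $D$ of dimension less than $N \coloneqq 64(m+1)\ell$, and let $c$ be a strictly positive element of $I$.

Every irreducible representation of $I$ has dimension at least $N$, so $[c] \le (m+1)[v_1]$ by Proposition~\ref{prop: large}. The quotient $D/I$ is subhomogeneous, so Corollary~\ref{cor: type I} gives $a \in D^+$ with $a \preceq v_0$ that is positive on $L(u_0,\eps)$. Thus $\omega(a + c) > 0$ for every positive contractive functional $\omega$ on $D$ with $\omega(u_0) \ge \eps$. By compactness, $u_0 \le \lambda(a + c) + \eps$ for some $\lambda > 0$. Now \eqref{eq: cut} gives $(u - 2\eps)_+ \preceq a + c \preceq v$. Since $\eps$ was arbitrary, $u \preceq v$.

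Case~(b) is Proposition~\ref{prop: pure}.

In case~(c) we follow \cite{ACHMT}. By \cite[Theorem~4.19]{ACHMT}, a nontrivial order-preserving homomorphism $\Cu(A)_\alpha \to [0,\infty]$ would give a faithful invariant functional $\beta$ on $\Cu(A)$ that is finite on the classes $[(a-t)_+]$ with $t > 0$. Since $A$ is exact, $a \mapsto \int_0^\infty \beta([(a-t)_+]) \, dt$ would be a nonzero densely finite invariant trace. So there is no such homomorphism. Tarski's theorem and plain paradoxes then give $2y \le y$ for all $y \in \Cu(A)_\alpha$. By minimality, every element of $\Cu(A)_\alpha$ lies below a multiple of any nonzero $y$ \cite[Proposition~4.13]{ACHMT}, and hence below $y$. The order on $\Cu(A)_\alpha$ implies the order on $\Cu(B)$ \cite[Lemma~4.8]{ACHMT}, so $(u-\eps)_+ \preceq v$ for all $\eps > 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
Since $B \coloneqq A \rred S$ is simple, $\alpha$ is minimal, $A$ detects ideals in $B$, and $B = A \ress S$ (see \cite[Remark~5.5]{ACHMT}). If there is a nonzero densely finite invariant trace, then $B$ is stably finite by Proposition~\ref{prop: finite}. Suppose that there is none, and fix $b \in B^+ {\setminus} \{0\}$.

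The largest type I ideal of $A$ is invariant, so $A$ is either antiliminal or of type I. In both cases there is a nonzero $v \in A^+$ with $v \preceq b$. In the first case this is Theorem~\ref{thm: C}, and in the second it follows from aperiodicity by \cite[Theorem~6.5]{KM}. Choose nonzero $v_0, v_1 \in A^+$ with $v_0 \oplus v_1 \preceq v$. The element $b$ is a limit of elements $ubu$ with $u \in A^+$, and $ubu \preceq u \preceq v_i$ by Theorem~\ref{thm: B}. Hence $b \oplus b \preceq v_0 \oplus v_1 \preceq b$, and $B$ is purely infinite.
\end{proof}

\section{Applications to group actions} \label{sec: applications}

For actions of groups, the hypotheses of Theorem~\ref{thm: A} can be checked on the group and the algebra separately. Part~(b) below extends the pure infiniteness result of \cite{Gar} to actions that need not be outer, on algebras that need not be simple.

\begin{cor}
Let a discrete group $G$ act on a C*-algebra $A$ so that $A \rred G$ is simple. If $A$ is of type I, suppose that the action is aperiodic. Suppose either that $A$ has finite nuclear dimension and $G$ is exact, or that $A$ is pure and exact.
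\begin{enumerate}
\item The C*-algebra $A \rred G$ is stably finite or purely infinite.
\item If $G$ is countable and nonamenable, $A$ is unital and separable, and $A \rred G$ is nuclear, then $A \rred G$ is a Kirchberg algebra.
\end{enumerate}
\end{cor}

\begin{proof}
Reduced crossed products of exact algebras by exact groups are exact \cite[Theorem~10.2.9]{BO}, so part~(a) follows from Theorem~\ref{thm: A}. For part~(b), suppose that $\tau$ is an invariant tracial state of $A$. The trace $\tau \circ \ER$ on the nuclear algebra $A \rred G$ is amenable. Hence so is its restriction to $C^*_{\mathrm{red}}(G)$, which forces $G$ to be amenable \cite[Section~6.3]{BO}. So there is no such $\tau$, and Theorem~\ref{thm: A} shows that $A \rred G$ is purely infinite.
\end{proof}

\begin{remark} \label{rem: limits}
Finite nuclear dimension cannot be weakened to nuclearity in Theorem~\ref{thm: A}(a). To see this, take $S = \{1\}$, and let $A$ be R{\o}rdam's simple nuclear algebra with a finite and an infinite projection \cite{Ror}.

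We leave two cases open. The first is that of a non-aperiodic action on a type I algebra. Under the other hypotheses of Theorem~\ref{thm: A}, Proposition~\ref{prop: finite} and Theorem~\ref{thm: B} still show that either $A \rred S$ is stably finite, or every nonzero positive element of $A$ is properly infinite in it. We do not know whether the latter implies pure infiniteness. The second is that of a simple essential crossed product that differs from the reduced one. When there is no invariant trace, the proof of Theorem~\ref{thm: A} applies unchanged and shows that $A \ress S$ is purely infinite. When there is one, the trace from Proposition~\ref{prop: finite} need not descend to $A \ress S$, and we draw no conclusion.
\end{remark}

\end{document}
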